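# Non-degenerate hypersymplectic quotients of flat space are Euclidean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancer and Swann proved that a compact hypersymplectic quotient of flat space by a compact abelian group has degenerate points. We show that neither compactness of the quotient nor commutativity of the group is the real obstruction. For a free action of any compact Lie group, every non-degenerate component of the quotient is symplectomorphic to standard $\mathbb R^{4n}$. For abelian groups we classify the non-degenerate quotients and prove that the free ones are geodesically complete. We also construct non-degenerate components of non-abelian quotients that are not toric.

## 1. Results

Let a compact Lie group $G$ act unitarily on $V=\mathbb C^d$. Let $(\cdot,\cdot)$ be the real inner product and put $\omega(u,v)=(iu,v)$. Flat hypersymplectic space is $V\oplus V$ with
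$$g=|dz|^2-|dw|^2,\qquad I(z,w)=(iz,-iw),\qquad S(z,w)=(w,z),\qquad T=IS.$$
Every compact group of automorphisms of this structure is conjugate to one acting diagonally in this way.

We also use the coordinates $x=(z+w)/\sqrt2$ and $y=i(z-w)/\sqrt2$, in which
$$g\big((x,y),(x',y')\big)=\omega(x,y')+\omega(x',y).$$
Let $\omega_1,\omega_2$ be the pullbacks of $\omega$ by $x$ and $y$. Then $\omega_I=-\omega_1-\omega_2$ and $\omega_T=\omega_2-\omega_1$.

Define a symmetric bilinear map $m:V\times V\to\mathfrak g^*$ by $m(u,v)(X)=\omega(u,Xv)$. Up to a linear change of coordinates, the hypersymplectic moment map is
$$\mu=\big(m(x,x),\,m(y,y),\,m(x,y)\big).$$
Fix $G$-invariant $\xi_1,\xi_2,\xi_3\in\mathfrak g^*$ such that $Z=\mu^{-1}(\xi_1,\xi_2,\xi_3)$ is non-empty. The hypersymplectic quotient is $Z/G$. Put $n=d-\dim G$.

Call $p\in Z$, and its image in $Z/G$, **non-degenerate** if the form
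$$Q_p(X,Y)=g(Xp,Yp)$$
on $\mathfrak g$ is non-degenerate. Equivalently, $p$ has finite stabiliser and condition (D) of [DS] holds at $p$. Near such a point the quotient is a hypersymplectic orbifold of dimension $4n$ [H]. Where $G$ acts freely and $\mu$ is a submersion, this condition is also necessary for the induced structure to be non-degenerate [DS, Theorem 4.6].

### Previous results

For abelian $G$, Dancer and Swann proved the following. (Numbering refers to the arXiv version.)

- If the moment image has non-empty combinatorial interior, an open subset of the quotient is non-degenerate. If the quotient is also compact, the degeneracy locus is non-empty and has codimension at least one [DS, Theorem 5.13].
- Degeneracy occurs if $n+1$ walls of the moment image meet at a point [DS, Remark 5.12].
- There is a family of non-flat non-degenerate quotients, each consisting of two copies of $\mathbb R^{4n}$ [DS, §7.3]. They also settled the case $d=2$, $n=1$ [DS, §7.2].

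These results are surveyed in [DJS]. Later work [R, BRR] studies the degeneracy loci of particular gauge-theoretic quotients. Part of it builds on a thesis of Matsoukas, which I know only through [BRR]. I know of no earlier determination of the topology of non-degenerate quotients of flat space, even for tori.

### New results

**Theorem A.** *Let $G$ be any compact Lie group and $M$ a connected component of $Z/G$.*

1. *If $M$ has no degenerate point, then $M\cong(\mathbb C^n\times\mathbb C^n)/\Gamma$ as an orbifold, for a finite group $\Gamma\subset U(n)\times U(n)$. The isomorphism takes $\omega_1,\omega_2$ to the standard forms of the two factors. If $G$ acts freely over $M$, then $\Gamma$ is trivial, so $(M,\omega_I)$ is standard symplectic $\mathbb R^{4n}$.*
2. *Suppose that $n\ge1$, that $M$ is compact, and that over $M$ the action is free and $\mu$ is a submersion. Then the degeneracy locus either is all of $M$, or has codimension exactly one and disconnects $M$.*

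Thus for free actions, degeneracy is forced on every component that is not diffeomorphic to $\mathbb R^{4n}$. The examples of [DS] show that this exception is necessary.

For the abelian case we use the notation of [DS]. Let $u_1,\dots,u_d\in\mathbb Z^n$ span $\mathbb R^n$, and let $G$ be the kernel of the induced map $\mathbb T^d\to\mathbb T^n$. Fix $\lambda_k\in\mathbb R$ and $\lambda_k^c\in\mathbb C$. For $(a,b)\in\mathbb R^n\times\mathbb C^n$ put
$$a_k=a\cdot u_k-\lambda_k,\qquad b_k=b\cdot u_k-\lambda^c_k .$$
Then $Z$ consists of the points for which some $(a,b)$ satisfies $a_k=\frac12(|z_k|^2+|w_k|^2)$ and $b_k=iz_k\bar w_k$ for all $k$. The moment image is
$$K=\{(a,b):a_k\ge|b_k|\text{ for all }k\}.$$
Its combinatorial interior is the subset where all the inequalities are strict. Call $k$ **active** if $a_k=|b_k|$ somewhere on $K$.

For $s\ge0$ and $\alpha>|\beta|$, let $\mathcal H_s(\alpha,\beta)$ be the quotient of $\mathbb C^{s+1}\oplus\mathbb C^{s+1}$ by the circle with weights $(1,-1,\dots,-1)$, at the level
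$$a_0-\sum_{i=1}^s a_i=\alpha,\qquad b_0-\sum_{i=1}^s b_i=\beta .$$
For $\beta=0$ these are the examples of [DS, §7.3]. The space $\mathcal H_0$ consists of two points.

**Theorem B.** *Let $G\subset \mathbb T^d$ be as above.*

1. *At least $n$ indices are active. If more than $n$ are active, every component of $Z/G$ has degenerate points. If in addition the combinatorial interior is non-empty, the non-degenerate part of every component is non-empty and disconnected.*
2. *The whole quotient is non-degenerate if and only if, after renumbering, $u_1,\dots,u_n$ is a basis of $\mathbb R^n$ and the constants defined by*
$$a_j=\alpha_j+\sum_{i\le n}c_{ji}a_i,\qquad b_j=\beta_j+\sum_{i\le n}c_{ji}b_i\qquad(j>n)$$
*satisfy, for all $i\le n<j$,*
$$\alpha_j>|\beta_j|,\qquad c_{ji}\ge0,\qquad \sum_{l>n}c_{li}\le1 .$$
3. *The free non-degenerate quotients are exactly the products of a flat space with spaces $\mathcal H_s(\alpha,\beta)$. All of them are geodesically complete.*

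The last theorem shows that Theorem A covers manifolds that no abelian quotient produces.

**Theorem C.** *For every $n\ge3$, some quotient of flat space by $U(2)\times U(2)$ has a free non-degenerate component $M\cong\mathbb R^{4n}$ that admits no effective $\mathbb T^n$-action preserving its hypersymplectic structure.*

Comparing a hypersymplectic quotient with a product of two symplectic quotients is the paracomplex viewpoint of [H, R]. Lemma 2 is a variant of results of Karshon and Ziltener [KZ, Z], and we prove the version we need. The main new step in Theorem A is to cover each of the two symplectic quotients by a closed symplectic submanifold of $V$, on which $\omega$ is necessarily exact.

## 2. Two lemmas

**Lemma 1.** *At $p=(x,y)\in Z$ the subspaces $\mathfrak gx$ and $\mathfrak gy$ are $\omega$-isotropic, and $Q_p(X,Y)=2\omega(Xx,Yy)$. If $p$ is non-degenerate, then $x$ and $y$ have finite stabilisers, $\mathfrak gx\oplus\mathfrak gy$ is a symplectic subspace of $V$, and $\mu$ is a submersion at $p$.*

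*Proof.* We have
$$\omega(Xu,Yv)-\omega(Yu,Xv)=-m(u,v)([X,Y]).$$
The right side vanishes for $u,v\in\{x,y\}$, because the $\xi_j$ are invariant. This gives the first assertion.

If $Q_p$ is non-degenerate, the maps $X\mapsto Xx$ and $X\mapsto Xy$ are injective, and $\omega$ pairs their isotropic images perfectly. Finally, the variations $(Xy,0)$, $(0,Xx)$ and $(0,Xy)$ change only the first, second and third component of $\mu$ respectively. Each change is a non-zero multiple of $Q_p(X,\cdot)$. ∎

**Lemma 2.** *Let $(F,\sigma)$ be a connected exact symplectic manifold of dimension $2n$. Let $h:F\to[0,\infty)$ be a proper smooth function whose Hamiltonian flow is the identity at some positive time. Let a finite group $\Gamma$ act preserving $\sigma$ and $h$. Then $F$ is $\Gamma$-equivariantly symplectomorphic to $\mathbb C^n$ with a unitary action.*

*Proof.* Define $R$ by $\iota_R\sigma=-dh$. It generates a circle action commuting with $\Gamma$. Choose an $S^1\times\Gamma$-invariant primitive $\eta$ of $\sigma$. Cartan's formula gives $\eta(R)=h-c$ for a constant $c$. Hence every critical point of $h$ has value $c$, and $c=\min h$.

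The critical set is therefore compact. As the fixed set of the circle, it is a symplectic submanifold. By exactness and Stokes' theorem it is finite. The basins of these minima under a negative gradient flow of $h$ are disjoint open sets covering $F$. So there is just one critical point, $o$.

The equivariant Darboux theorem gives a chart $\chi$ at $o$ in which $S^1\times\Gamma$ acts unitarily. After adding the differential of an invariant function to $\eta$, we may assume that $\eta$ is the standard radial primitive near $o$.

Define $Y$ by $\iota_Y\sigma=\eta$. Then $Yh=\eta(R)=h-c$. Since $h$ is proper, the flow $f_t$ of $Y$ is complete, and every backward trajectory tends to $o$. Near $o$, the field $Y$ is half the Euler field. Thus $e^{t/2}\chi(f_{-t}(q))$ is independent of $t$ for large $t$. It defines an equivariant symplectomorphism of $F$ onto $\mathbb C^n$. ∎

## 3. Proof of Theorem A

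Let $Z_0\subset Z$ be the preimage of $M$. For $j=1,2$ put
$$L_j=\{v\in V: m(v,v)=\xi_j\text{ and }v\text{ has finite stabiliser}\}.$$
This is a manifold with tangent spaces $(\mathfrak gv)^\omega$. The form $\omega|_{L_j}$ is invariant, with kernel $\mathfrak gv$ and rank $2n$.

### Part 1

By Lemma 1, $Z_0$ is open in $Z$ and is a closed submanifold of $V\oplus V$ of dimension $4d-3\dim G$. We repeatedly use the fact that a proper local diffeomorphism is a finite covering over each component that its image meets.

**Step 1: a covering.** Consider
$$\Psi:G\times Z_0\to L_1\times L_2,\qquad \Psi(\gamma,x,y)=(x,\gamma y).$$
The two sides have the same dimension. A vector in the kernel of $d\Psi$ at $(1,x,y)$ has the form $(X,0,-Xy)$. Tangency to $Z$ gives $m(x,Xy)=0$, that is, $Q_p(X,\cdot)=0$. Hence $X=0$. Translating in $G$, we see that $\Psi$ is a local diffeomorphism everywhere. It is proper because $G$ is compact, $Z_0$ is closed, and $\Psi$ preserves $|x|$ and $|y|$.

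**Step 2: an exact symplectic slice.** Fix $(x_0,y_0)\in Z_0$. Let $F$ be the component through $x_0$ of $\{x:(x,y_0)\in Z_0\}$. Locally $F$ is defined by $m(x,x)=\xi_1$ and $m(x,y_0)=\xi_3$. By Lemma 1 it is a closed symplectic submanifold of $V$ of dimension $2n$, and
$$T_xF=(\mathfrak gx\oplus\mathfrak gy_0)^\omega,\qquad T_xL_1=T_xF\oplus\mathfrak gx. \tag{1}$$
In particular $\omega|_F$ is exact, and $h=|x|^2/2$ is proper on $F$.

By (1), the action map $G\times F\to L_1$ is a local diffeomorphism, and it is proper. Its fibres over the connected set $F$ therefore have a constant finite cardinality $r$. So each $G$-orbit meets $F$ in at most $r$ points.

**Step 3: the flow of $h$ on $F$ is periodic.** The Hamiltonian field of $h$ on $V$ is $ix$, which is tangent to $L_1$. The Hamiltonian field of $h|_F$ is the $\omega$-orthogonal projection of $ix$ to $T_xF$. By (1) it equals $ix+X(x)x$ for a smooth map $X:F\to\mathfrak g$. Its flow is complete, since $h$ is proper.

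Along a trajectory, $v(t)=e^{-it}x(t)$ satisfies $v'=X(x(t))v$, so it stays in one $G$-orbit. The time-$2\pi$ map therefore permutes each of the finite sets $Gx\cap F$. Its $r!$-th power is the identity.

Lemma 2 now gives $F\cong\mathbb C^n$. The same argument applies to the component $F'$ through $y_0$ of $\{y:(x_0,y)\in Z_0\}$.

**Step 4: conclusion.** Since $F\times F'$ is simply connected, its inclusion in $L_1\times L_2$ lifts through $\Psi$. So there is a smooth map $\gamma:F\times F'\to G$ with
$$\Sigma(x,y):=(x,\gamma(x,y)y)\in Z_0 .$$
Because $\omega|_{L_2}$ is invariant and annihilates orbit directions,
$$\Sigma^*\omega_1=\omega|_F,\qquad \Sigma^*\omega_2=\omega|_{F'} .$$
The form $\omega_1+\omega_2$ on $Z_0$ annihilates orbit directions, and its pullback by $\Sigma$ is non-degenerate. By a dimension count, the equivariant map
$$G\times F\times F'\to Z_0,\qquad(\gamma',x,y)\mapsto\gamma'\,\Sigma(x,y)$$
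is a local diffeomorphism. It is proper as before, and it is onto because $M$ is connected. Dividing by $G$ gives a finite orbifold covering $F\times F'\to M$. This is the universal covering, so $M=(F\times F')/\Gamma$ for the finite deck group $\Gamma$.

The forms $\omega_1,\omega_2$ and the functions $|x|^2,|y|^2$ descend to $M$, so $\Gamma$ preserves them. Since it preserves the kernels of both forms, $\Gamma$ acts separately on $F$ and on $F'$. Lemma 2 makes both actions unitary.

If $G$ acts freely on $Z_0$, the covering is an ordinary covering of manifolds. Then $\Gamma$ acts freely and fixes the origin, so it is trivial. ∎

### Part 2

Choose a connection $\theta$ on the principal bundle $Z_0\to M$. For invariant $\xi\in\mathfrak g^*$, the form $d(\xi\circ\theta)$ descends to $M$. Its class $\kappa(\xi)\in H^2(M;\mathbb R)$ is linear in $\xi$ and independent of $\theta$. The one-form $\omega(x,dx)-\xi_1\circ\theta$ is basic, so $[\omega_1]=\frac12\kappa(\xi_1)$. Likewise $[\omega_2]=\frac12\kappa(\xi_2)$.

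Since $\mu$ is a submersion along $Z_0$, the projection $x$ maps $Z_0$ into $L_1$. Hence $\omega_1^{n+1}=0$ on $M$, and $\kappa(\xi_1)^{n+1}=0$.

By the equivariant Ehresmann theorem, a small change of $\xi_1$ among invariant elements preserves the hypotheses and does not change the bundle $Z_0\to M$. So the polynomial $\xi\mapsto\kappa(\xi)^{n+1}$ vanishes on an open set, and hence identically. As $2n\ge n+1$, the form $\omega_I^{2n}$ is exact.

The manifold $M$ is orientable, because the sum of $TM$ and four copies of the adjoint bundle is the complex bundle associated with $V\oplus V$. Thus $\int_M\omega_I^{2n}=0$.

If some point is non-degenerate, it follows that $\omega_I^{2n}$ takes both signs. The degeneracy locus $\{\det Q=0\}$ is then a proper analytic subset. On its dense complement, $\omega_I^{2n}$ never vanishes and takes both signs. So the complement is disconnected, and the locus has codimension one. ∎

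## 4. The abelian classification

Put $t_k=\frac12(|z_k|^2-|w_k|^2)$ and $r_k=(a_k^2-|b_k|^2)^{1/2}$. As in [DS, Proposition 5.1],
$$Z/\mathbb T^d=\{(a,b,t):(a,b)\in K,\ t_k=\pm r_k\}.$$
This is a union of $2^d$ copies of the convex set $K$, indexed by signs. Two copies differing in one active sign meet, while the inactive signs are locally constant. Since $\mathbb T^d$ is connected, *the components of $Z/G$ correspond to the choices of inactive signs*. Moreover,
$$\tfrac12Q(X,Y)=\sum_kt_kX_kY_k\quad\text{on}\quad\mathfrak g=\Big\{X\in\mathbb R^d:\sum_kX_ku_k=0\Big\}.$$

### Proof of B(1)

Take $(a^\circ,b^\circ)\in K$. The polyhedron $\{a:(a,b^\circ)\in K\}$ has a vertex $v$, because the $u_k$ span. The vectors $u_k$ whose inequalities are equalities at $v$ span $\mathbb R^n$. So at least $n$ indices are active.

By the Cauchy–Binet formula, $\Delta=\det Q$ is a linear combination of square-free monomials of degree $d-n$ in $t_1,\dots,t_d$. If more than $n$ indices are active, each monomial contains an active variable. The sum of $\Delta$ over all changes of the active signs is then zero. These changes stay within a component. So on each component $\Delta$ either vanishes identically or takes both signs, and in both cases it has a zero.

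Now let $(a^\circ,b^\circ)$ lie in the combinatorial interior. We must exclude the first case. Fix the inactive signs, and take all active signs positive. Let $a$ tend to $v$ along the segment from $a^\circ$, with $b=b^\circ$. Before the endpoint all $t_k$ are non-zero. Those that tend to zero are positive, and their vectors $u_k$ span. Hence the quadratic form
$$\zeta\mapsto\sum_k(\zeta\cdot u_k)^2/t_k$$
on $\mathbb R^n$ is eventually positive definite.

If $X\in\ker Q$, then $t_kX_k=\zeta\cdot u_k$ for some $\zeta\in\mathbb R^n$ and all $k$. This gives
$$\sum_k(\zeta\cdot u_k)^2/t_k=\zeta\cdot\sum_kX_ku_k=0.$$
So $\zeta=0$ and $X=0$. Thus every component has a non-degenerate point, and $\Delta$ takes both signs on it. ∎

### Proof of B(2)

Suppose the quotient is non-degenerate. By B(1) and its proof, we may assume that the active indices are $1,\dots,n$ and that $u_1,\dots,u_n$ is a basis. The $(a_i,b_i)$ with $i\le n$ are then affine coordinates.

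The other inequalities are strict on $K$. So $K$ is open and closed in the convex set $\{a_i\ge|b_i|,\ i\le n\}$, and equals it. Evaluating at its vertex gives $\alpha_j>|\beta_j|$. Letting $a_i\to\infty$ gives $c_{ji}\ge0$.

It remains to show that, given these two conditions, non-degeneracy is equivalent to
$$\sigma_i:=\sum_{j>n}c_{ji}\le1\quad\text{for all }i\le n.$$
Under these conditions $K=\{a_i\ge|b_i|,\ i\le n\}$. Using $(X_j)_{j>n}$ as coordinates on $\mathfrak g$, we have
$$\tfrac12Q(X,Y)=\sum_{j>n}t_jX_jY_j+\sum_{i\le n}t_i\Big(\sum_jc_{ji}X_j\Big)\Big(\sum_jc_{ji}Y_j\Big).$$

Suppose $\sigma_i>1$ for some $i$. Consider the ray on which $a_i=\tau\ge0$ and all the other affine coordinates vanish. Take $t_i=-\tau$ and $t_j=r_j=c_{ji}\tau+O(1)$ for $j>n$. At $\tau=0$ the form $Q$ is positive definite. For $X=(1,\dots,1)$,
$$\tfrac12Q(X,X)=(\sigma_i-\sigma_i^2)\tau+O(1),$$
which is eventually negative. So $Q$ degenerates somewhere on the ray.

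Conversely, suppose all $\sigma_i\le1$. Put $\rho_j=(\alpha_j^2-|\beta_j|^2)^{1/2}>0$. The reverse triangle inequality in $\mathbb R^{1,2}$ gives $r_j\ge\rho_j+\sum_ic_{ji}r_i$. The Cauchy–Schwarz inequality gives $(\sum_jc_{ji}|X_j|)^2\le\sum_jc_{ji}X_j^2$. With $Y_j=\operatorname{sign}(t_j)X_j$ we obtain
$$\tfrac12Q(X,Y)\ge\sum_j\Big(r_j-\sum_ic_{ji}r_i\Big)X_j^2\ge\sum_j\rho_jX_j^2. \tag{2}$$
So $Q$ is non-degenerate. ∎

### Proof of the classification in B(3)

In the situation of B(2), a point over the vertex of $K$ has stabiliser equal to the kernel of the map $\mathbb T^n\to\mathbb T^n$ defined by $u_1,\dots,u_n$. If the action is free, these vectors therefore form a $\mathbb Z$-basis, and the $c_{ji}$ are integers.

The inequalities of B(2) then say that $u_j=\sum_{i\in S_j}u_i$ for pairwise disjoint, possibly empty, sets $S_j\subset\{1,\dots,n\}$. The group and the equations split accordingly. The quotient is the product of the spaces $\mathcal H_{|S_j|}(\alpha_j,\beta_j)$ and one flat $\mathbb R^4$ for each unused index $i$.

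Conversely, the circle defining $\mathcal H_s(\alpha,\beta)$ acts freely because $a_0>0$, and the quotient is non-degenerate by B(2). ∎

## 5. Geodesic completeness

To finish B(3) it suffices to prove that $\mathcal H_s(\alpha,\beta)$ is complete. The projection $Z\to Z/G$ is a pseudo-Riemannian submersion, so it is enough to prove that $Z$ is geodesically complete.

The group $SL(2,\mathbb R)$ acts isometrically on pairs $(x,y)$, and acts on $(\alpha,\beta)$ through $SO_0(1,2)$. So we may assume $\beta=0$. Replace $(z_i,w_i)$ by $(\bar w_i,\bar z_i)$ for $i\ge1$, and put $\langle z,w\rangle=z_0\bar w_0-\sum_{i\ge1}z_i\bar w_i$. Now the circle acts by scalars, $g=\langle dz,dz\rangle-\langle dw,dw\rangle$, and $Z$ is given by
$$\langle z,z\rangle+\langle w,w\rangle=c:=2\alpha,\qquad\langle z,w\rangle=0. \tag{3}$$
The squared length of the Killing field is $\nu=\langle z,z\rangle-\langle w,w\rangle$. By (2), $|\nu|\ge c$. Exchanging $z$ and $w$ reverses the sign of $g$ and preserves geodesics, so assume $\nu\ge c$.

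A geodesic has acceleration normal to $Z$. Thus
$$z''=-\varphi z+\psi w,\qquad w''=\varphi w-\bar\psi z \tag{4}$$
with $\varphi$ real and $\psi$ complex. Differentiating (3) twice gives
$$\varphi\nu=\langle z',z'\rangle+\langle w',w'\rangle,\qquad\psi\nu=2\langle z',w'\rangle .$$
Let $\varepsilon=\langle z',z'\rangle-\langle w',w'\rangle$, which is constant. Put $k=\langle z',w\rangle=-\langle z,w'\rangle$. Note that $\operatorname{Re}\langle z',z\rangle=-\operatorname{Re}\langle w',w\rangle=\nu'/4$. From (4),
$$\nu''=2\varepsilon-2c\varphi,\qquad k'=\tfrac12c\psi, \tag{5}$$
$$(\varphi\nu)'=-\varphi\nu'+4\operatorname{Re}(\psi\bar k),\qquad(\psi\nu)'=-\psi\nu'+4\varphi k+i\tau\psi,$$
where $\tau$ is a real function. Put $E=1+\frac14\nu'^2+4|k|^2$. These four equations show that
$$c\varphi\nu+\varepsilon\nu-E\qquad\text{and}\qquad\nu^4(|\psi|^2-\varphi^2) \tag{6}$$
are constant.

Suppose the geodesic is defined on $[0,t_*)$ with $t_*<\infty$. Below, $C$ denotes various positive constants. By (6) and $\nu\ge c$, the function $\varphi$ is bounded below. By (5), $\nu''$ is bounded above, so $\nu$ is bounded. Using (6) again,
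$$\varphi\ge C^{-1}E-C,\qquad|\varphi|+|\psi|\le CE .$$
Now (5) gives $|E'|\le CE^{3/2}$, so $E^{-1/2}$ is Lipschitz.

If $E$ were unbounded, $E^{-1/2}$ would tend to $0$ at $t_*$, and so $E\ge C^{-1}(t_*-t)^{-2}$. Then
$$\nu''\le C-C^{-1}(t_*-t)^{-2}.$$
Integrating twice gives $\nu\to-\infty$, contradicting $\nu\ge c$.

Hence $E$, $\varphi$ and $\psi$ are bounded. By the linear system (4), so are $z,w,z',w'$. Since $Z$ is closed, the geodesic extends past $t_*$. This completes the proof of Theorem B. ∎

**Example.** Completeness can fail if only one component is assumed non-degenerate. Take $n=1$ and
$$u=(1,2,1),\qquad (a_1,a_2,a_3)=(a,\,2a+2,\,a+2),\qquad b_k=u_kb.$$
The action is free. Consider the component with $t_2<0<t_3$.

Up to a constant factor, $\Delta=t_2t_3+4t_1t_3+t_1t_2$. This is non-zero where $t_1=0$. Elsewhere,
$$\frac{\Delta}{t_1t_2t_3}=\pm f(a)-2f(a+1)+f(a+2),\qquad f(a)=(a^2-|b|^2)^{-1/2}.$$
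This never vanishes, since $f$ is positive, decreasing and strictly convex. So the component is non-degenerate.

Consider the curve $z_1=\sqrt{2a}$, $w_2=2\sqrt{a+1}$, $z_3=\sqrt{2a+4}$ for $a>0$, with the other coordinates zero. It is open in the common fixed set in $Z$ of two isometries: complex conjugation, and the sign change of $(w_1,z_2,w_3)$. So it is a geodesic, and it is horizontal. Its line element is $da^2/(a(a+1)(a+2))$. It therefore leaves every compact set in finite length.

## 6. Proof of Theorem C

Let $W=\mathbb C^3\oplus\mathbb C^{n-3}$. Let $\varrho$ be the representation of $U(2)$ on $W$ that acts through $U(2)\to SO(3)$ on $\mathbb C^3$ and trivially on $\mathbb C^{n-3}$. For a large integer $\ell$, let $G=U(2)\times U(2)$ act on $V=M_2(\mathbb C)\oplus M_2(\mathbb C)\oplus W$ by
$$(\gamma_1,\gamma_2)(A,B,e)=\big(\gamma_1A,\ \gamma_2B,\ (\det\gamma_1\det\gamma_2)^{-\ell}\varrho(\gamma_1)e\big).$$
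Identify $(iY_1,iY_2)\in\mathfrak g$ with the pair of Hermitian matrices $(Y_1,Y_2)$, and identify $\mathfrak g^*$ with $\mathfrak g$ by the trace. For $v=(A,B,e)$,
$$m(v,v)=\big(AA^*+J(e)-\ell|e|^2,\ BB^*-\ell|e|^2\big).$$
Here scalars denote scalar matrices, and $J(e)$ is the traceless Hermitian matrix with $\operatorname{tr}(YJ(e))=\omega(e,\varrho_*(iY)e)$. Take $\xi_1=\xi_2=(1,1)$ and $\xi_3=0$. All estimates below are uniform on $Z$ as $\ell\to\infty$.

**Step 1: normalisation.** For $(x,y)\in Z$ and $s,t\in\mathbb R$, the vector $sx+ty=(A,B,e)$ satisfies
$$AA^*+J(e)=BB^*=q(s,t),\qquad q(s,t)=s^2+t^2+\ell|e|^2 .$$
Regard $q$ as a positive definite real $2\times2$ matrix, and replace $(x,y)$ by $(x,y)q^{-1/2}$. This operation is continuous and $G$-equivariant. It multiplies $Q$ by a positive number, since $Q(X,X)=2\omega(Xx,Xy)$. The normalised pair satisfies
$$AA^*+J(e)=BB^*=s^2+t^2,\qquad|e|^2\le(s^2+t^2)/\ell .$$
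Let $z_j,w_j$, for $j=1,2$, be the matrix parts of its $(z,w)$-coordinates. We have $x\cos\vartheta+y\sin\vartheta=(e^{i\vartheta}z+e^{-i\vartheta}w)/\sqrt2$. Comparing Fourier coefficients gives
$$z_jz_j^*+w_jw_j^*=2+H_j,\qquad z_jw_j^*=O(\ell^{-1}), \tag{7}$$
where $H_1=O(\ell^{-1})$ is traceless and $H_2=0$.

**Step 2: choosing a component.** Suppose square matrices satisfy $zz^*+ww^*=2$ and $zw^*=0$. If $w\ne0$, then $z$ is singular, so the operator norm of $w$ is $\sqrt2$. The same holds with $z$ and $w$ exchanged. By compactness, for large $\ell$ each of the norms $\|z_j\|,\|w_j\|$ in (7) is within $1/4$ of $0$ or of $\sqrt2$.

Thus $Z'=\{\|w_1\|<1,\ \|z_2\|<1\}$ is an open and closed invariant subset of $Z$. It contains the point $o$ with $z_1=w_2=\sqrt2$ and all other coordinates zero.

On $Z'$ the matrices $z_1,w_2$ have bounded inverses. So $G$ acts freely, and (7) gives $w_1,z_2=O(\ell^{-1})$. For $Y=(Y_1,Y_2)$, the normalised form is therefore
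$$Q(Y,Y)=2\operatorname{tr}Y_1^2-2\operatorname{tr}Y_2^2+\operatorname{tr}(Y_1^2H_1)+g(Yp_W,Yp_W)+O(\ell^{-2})|Y|^2 ,$$
where $p_W=O(\ell^{-1/2})$ is the component of the normalised point in $W\oplus W$.

**Step 3: non-degeneracy.** Write $\mathfrak g=\mathbb RX_-\oplus\mathbb RX_+\oplus\mathfrak s$, where $X_\pm=(1,\pm1)$ and $\mathfrak s$ consists of the traceless pairs. On $W$, the element $X_-$ acts as zero, $X_+$ acts with norm $O(\ell)$, and the action of $\mathfrak s$ is independent of $\ell$. Since $\operatorname{tr}H_1=0$, for unit $Y\in\mathfrak s$ we get
$$Q(X_-,X_-)=O(\ell^{-2}),\qquad Q(X_-,X_+)=8+O(\ell^{-2}),\qquad Q(X_+,X_+)=O(\ell),$$
$$Q(X_-,Y)=O(\ell^{-1}),\qquad Q(X_+,Y)=O(1),$$
$$Q(Y,Y)=2\operatorname{tr}Y_1^2-2\operatorname{tr}Y_2^2+O(\ell^{-1}).$$
Replace $X_\pm$ by $\ell^{\mp3/4}X_\pm$. The matrix of $Q$ then converges, uniformly on $Z'$, to the orthogonal sum of a hyperbolic plane and a non-degenerate form on $\mathfrak s$.

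Fix $\ell$ large enough that $Z'$ is non-degenerate. By Theorem A, the component $M$ of $Z'/G$ through $o$ is diffeomorphic to $\mathbb R^{4n}$.

**Step 4: curvature at $o$.** At $o=(x,y)$ we have $Q_o(Y,Y)=2\operatorname{tr}Y_1^2-2\operatorname{tr}Y_2^2$, and the horizontal space is $W\oplus W$. For $e\in W$, put $u=(e,0)$ and $v=(0,e)$ in $(x,y)$-coordinates. The element
$$X=\big(J(e)-\ell|e|^2,\ \ell|e|^2\big)$$
satisfies $Q_o(X,\cdot)=2m(e,e)$ and $Q_o(X,X)=2\operatorname{tr}J(e)^2$.

The normal space of $Z$ is spanned by the vectors $(Yy,0)$, $(0,Yx)$ and $(Yx,-Yy)$ with $Y\in\mathfrak g$. Differentiating $\mu$ twice gives the second fundamental form:
$$\mathrm{II}(u,u)=(Xy,0),\qquad \mathrm{II}(v,v)=(0,-Xx),\qquad \mathrm{II}(u,v)=-\tfrac12(Xx,-Xy).$$
For a horizontal extension of $v$ we have $g(\nabla_uv,Yo)=-g(v,Yu)=m(e,e)(Y)$. So the vertical part of $\nabla_uv$ is $\frac12(Xx,Xy)$. The formulas of Gauss and O'Neill now give
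$$g\big(R^M(u,v)v,u\big)=\big(1+\tfrac12+\tfrac32\big)\,\omega(Xx,Xy)=3\operatorname{tr}J(e)^2 .$$
Let $e'$ be the $\mathbb C^3$-part of $e$. Under $\mathfrak{su}(2)\cong\mathbb R^3$, the matrix $J(e)$ is a fixed non-zero multiple of $\operatorname{Re}e'\times\operatorname{Im}e'$. The curvature expression is therefore a non-zero multiple of
$$P(e)=|e'|^4-|e'\cdot e'|^2,$$
where the dot is the complex bilinear product.

**Step 5: there is no $\mathbb T^n$-action.** Scalar multiplication on $W$ induces a circle of automorphisms of $M$, with $o$ as an isolated fixed point. The automorphisms of $M$ form a Lie group, and the maximal compact tori in its identity component are conjugate. If $\mathbb T^n$ acted effectively, our circle would therefore lie in a torus $\mathbb T$ of automorphisms of dimension at least $n$.

This torus preserves the fixed set of the circle, so it fixes $o$. It acts faithfully on $T_oM=W\oplus W$. Since it commutes with $I$, $S$ and the circle, and preserves $g$, it acts diagonally through $U(W)$. It is thus a maximal torus of $U(W)$, and it preserves $P$.

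The subspace $\{f\in W:P(e+f)=P(e)\text{ for all }e\}$ equals $\mathbb C^{n-3}$, because $\mathbb C^3$ is irreducible under $U(1)\times SO(3)$. So $\mathbb T$ preserves $\mathbb C^3$ and acts on it as a maximal torus of $U(3)$ preserving $|e'\cdot e'|$. In a basis diagonalising this torus, the quadratic form $e'\cdot e'$ is then a weight vector, and hence a single monomial. A quadratic monomial has rank at most two, whereas $e'\cdot e'$ has rank three. This contradiction proves Theorem C. ∎

## References

[BRR] R. Bielawski, N. M. Romão and M. Röser, *The Nahm–Schmid equations and hypersymplectic geometry*, arXiv:1711.02649.

[DJS] A. S. Dancer, H. R. Jørgensen and A. F. Swann, *Metric geometries over the split quaternions*, Rend. Sem. Mat. Univ. Pol. Torino 63 (2005); arXiv:math/0412215.

[DS] A. Dancer and A. Swann, *Toric hypersymplectic quotients*, Trans. Amer. Math. Soc. 359 (2007), 1265–1284; arXiv:math/0404547.

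[H] N. J. Hitchin, *Hypersymplectic quotients*, Acta Acad. Sci. Tauriensis, supplemento al numero 124 (1990), 169–180.

[KZ] Y. Karshon and F. Ziltener, *Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard*, arXiv:1607.03627.

[R] M. Röser, *The ASD equations in split signature and hypersymplectic geometry*, D.Phil. thesis, University of Oxford, 2012.

[Z] F. Ziltener, *Classification of momentum proper exact Hamiltonian group actions and the equivariant Eliashberg cotangent bundle conjecture*, arXiv:1806.09691.
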